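\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hp}{\widehat{\mathbb{P}}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tE}{\mathtt{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{How quickly do wrong cascades break?\\
A short proof of the optimal rate of learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Rational agents who act one after another can all end up copying an early mistake.
Peres, R\'acz, Sly, and Stuhl showed that a few agents who act on their private signal alone are enough to correct it.
They proved that the smallest achievable error probability at time $t$ is asymptotically $\kappa_{\star}/t$, for an explicit constant $\kappa_{\star}$.

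We give a short, self-contained proof of their theorem.
For the upper bound, a symmetrized Chernoff coefficient contracts at every step, by the inequality of arithmetic and geometric means.
For the lower bound, faster learning would allow Wald's identity to be continued analytically to a point where it is false.
The proof also shows that the optimal constant is attained.
\end{abstract}

\section{Introduction} \label{sec:intro}

A coin is known to favor one of its sides, but nobody knows which.
People take turns tossing it in private and then guessing the favored side in public.
The first two simply report their tosses (the second by way of breaking a tie, if they disagree).
If both say heads, then the third does best to say heads whatever she saw.
Her guess teaches the others nothing, so they all say heads too.
This is an \emph{information cascade}~\cite{banerjee,BHW}, and two unlucky tosses suffice to make it wrong forever.

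Peres, R\'acz, Sly, and Stuhl~\cite{PRSS} added to this story occasional \emph{revealers}, who report their own toss regardless of what they have heard.
Revealers break wrong cascades, but are themselves often wrong.
The main theorem of~\cite{PRSS} resolves this tradeoff exactly.
Our purpose is to give a simpler proof of it.

\subsection{Model and main result} \label{sec:model}

Fix $a > b > 0$ and write
\[
 \alpha := \frac{a}{a+b}, \qquad \beta := \frac{b}{a+b}, \qquad r := \frac{a}{b} > 1.
\]
An unknown state $\theta$ is uniform on $\{1,2\}$.
Given $\theta$, the private signals $X_{1}, X_{2}, \ldots \in \{1,2\}$ are independent, and each equals $\theta$ with probability $\alpha$.
Player $t$ sees $X_{t}$ and the earlier guesses $Z_{1}, \dots, Z_{t-1}$, and then announces a guess $Z_{t} \in \{1,2\}$.
\begin{itemize}
 \item With probability $p_{t}$ she is a \emph{revealer}, and $Z_{t} = X_{t}$.
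 \item Otherwise she is a \emph{Bayesian}, and $Z_{t}$ is the maximum a posteriori (MAP) estimate of $\theta$ given $Z_{1}, \dots, Z_{t-1}, X_{t}$, with ties resolved in favor of $X_{t}$.
\end{itemize}
The types of the players are private, and are independent of each other, of the state, and of the signals.
The sequence $\{p_{t}\}_{t \geq 1}$ is known to everyone.
Let $\tE_{t} := \p(Z_{t} \neq \theta)$.

\begin{theorem}[Peres, R\'acz, Sly, and Stuhl~\cite{PRSS}]\label{thm:main}
Let
\[
 \kappa_{\star} := \left[ 1 + \frac{r-1}{\log r} \left( \log \frac{r-1}{\log r} - 1 \right) \right]^{-1}.
\]
Then, with the infimum taken over all sequences in $[0,1]$,
\[
 \inf_{\{p_{t}\}_{t \geq 1}} \limsup_{t \to \infty} t \tE_{t} = \kappa_{\star}.
\]
\end{theorem}

The proof will show that the infimum is attained, by the sequence in~\eqref{eq:optimal_p}.

\subsection{Heuristic explanation of the proof} \label{sec:heuristics}

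This subsection is only motivation; nothing in it is used later.
Let $L_{1}$ and $L_{2}$ be the likelihoods of the public history in the two states.
Chernoff's method bounds the error of a Bayesian by the sum of $L_{1}^{z} L_{2}^{1-z}$ over histories, where $z \in [0,1]$.
During a cascade on the guess $2$, player $t$ shrinks this quantity by a factor of about $1 - f(z) p_{t}$, where $f$ is an explicit function with maximum $f_{\star} = f(\lambda)$.
For $p_{t} = c/t$ this suggests an error of about $t^{-c f_{\star}}$, to be added to the error $\beta c / t$ caused by revealers.
So $c$ should be $1/f_{\star}$, and $\kappa_{\star}$ should be $\beta / f_{\star}$.

The obstacle to an upper bound is that the best exponent is $\lambda$ in one cascade and $1-\lambda$ in the other, and the players may switch between the two many times.
We take the smaller of the two products, history by history.
Since $\lambda \geq 1/2$, this always selects the right exponent, and a switch can only help.

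The obstacle to a lower bound is to show that a wrong cascade really does survive with the predicted probability.
We avoid estimating this probability from below.
Wald's identity for the time at which the cascade ends is clearly true for $z \geq 1$ and clearly false for $z = 0$.
If wrong cascades ended too quickly, both sides would be holomorphic near the whole segment $[0,1]$, which is impossible.

\subsection{Related work} \label{sec:related}

Cascades were introduced by Banerjee~\cite{banerjee} and by Bikhchandani, Hirshleifer, and Welch~\cite{BHW}; see~\cite{survey} for a survey.
Bernardo and Welch~\cite{BW} studied, largely numerically, how agents who overweight their own signals help a group.
Huleihel and Shayevitz~\cite{HS} build on Theorem~\ref{thm:main} and find the polynomial rate of learning when the players are mistaken about $\{p_{t}\}$.

The closest work is~\cite{PRSS}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know; our comparisons refer to its arXiv version.
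From it we take the reduction to the error of the MAP estimator, the description of that estimator by the likelihood ratio, the one-step moments that we call $h$ and $f$, the exponents $\lambda$ and $1-\lambda$, and the idea of following a single wrong cascade.
These are rederived below.
What we replace are the proofs of the two bounds.
The upper bound in~\cite{PRSS} factors the likelihood ratio into two random products, bounds a joint exponential moment, proves two further estimates on one factor, and sums over its possible sizes.
The lower bound there combines a change of measure, a two-sided exit problem, Freedman's inequality, an estimate of a Radon--Nikodym derivative, and a separate argument for small $\sum_{i \leq t} p_{i}$.
None of these steps is needed here.

Our tools are classical.
Bounding a minimum of likelihoods by a weighted geometric mean goes back to Chernoff~\cite{chernoff}.
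See Hayashi~\cite{hayashi} for the Chernoff exponent of adaptively chosen experiments, and Brandl, Huang, and Jain~\cite{BHJ} for Hellinger-type estimates in social learning.
Wald~\cite{wald} already allowed a complex parameter in his identity, and Miller~\cite{miller} enlarged its range of validity.
The principle that a moment condition keeps an exponential martingale from losing mass is familiar from Novikov's criterion~\cite{novikov}.
For walks with i.i.d.\ steps, the link between exponential moments of passage times and the minimum of the Laplace transform is also well known~\cite{heyde,IM}.
Our contribution is the symmetrization in~\eqref{eq:phi} and the application of analytic continuation to this problem.
No result of the papers above is assumed.

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Let $\delta_{t}$ be the probability that the MAP estimate given $Z_{1}, \dots, Z_{t-1}, X_{t}$ differs from $\theta$.
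Splitting according to the type of player $t$ gives
\begin{equation}\label{eq:split}
 \tE_{t} = (1 - p_{t}) \delta_{t} + \beta p_{t}.
\end{equation}
We first state what we need about $\delta_{t}$ and deduce the theorem.
Put $f_{\star} := \beta / \kappa_{\star}$.

\begin{lemma}\label{lem:map}
Let $\{p_{t}\}_{t \geq 1}$ be any sequence in $[0,1]$.
\begin{enumerate}[(a)]
 \item For every $t \geq 0$ we have $\delta_{t+1} \leq \frac{1}{2} \exp \left( - f_{\star} \sum_{i=1}^{t} p_{i} \right)$.
 \item If $\limsup_{t \to \infty} t p_{t} < 1/f_{\star}$, then $\limsup_{t \to \infty} t \delta_{t} = \infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p_{1} = 1$ and
\begin{equation}\label{eq:optimal_p}
 p_{t} = \min \left\{ 1, \ \frac{1}{f_{\star} t} \left( 1 + \frac{1}{\log t} \right) \right\}, \qquad t \geq 2.
\end{equation}
Then $f_{\star} \sum_{i \leq t} p_{i} = \log t + \log \log t + O(1)$, so $t \delta_{t} \to 0$ by part~(a).
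By~\eqref{eq:split}, $t \tE_{t} \to \beta / f_{\star} = \kappa_{\star}$.

Conversely, suppose that some sequence has $\limsup t \tE_{t} < \kappa_{\star}$.
By~\eqref{eq:split} it satisfies $\limsup t p_{t} < \kappa_{\star} / \beta = 1 / f_{\star}$.
In particular $p_{t} \to 0$, so~\eqref{eq:split} also gives $\delta_{t} = O(1/t)$.
This contradicts part~(b).
\end{proof}

Section~\ref{sec:map} describes a single step of the process.
Parts~(a) and~(b) of the lemma are then proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\subsection{The MAP estimator} \label{sec:map}

Write $\p_{i} := \p( \, \cdot \mid \theta = i)$ and $\cF_{t} := \sigma(Z_{1}, \dots, Z_{t})$.
For a history $w \in \{1,2\}^{t}$ let $L_{i}(w) := \p_{i}((Z_{1}, \dots, Z_{t}) = w)$.
Let $R_{t}$ be the value of $L_{1}/L_{2}$ at $(Z_{1}, \dots, Z_{t})$, so that $R_{0} = 1$.

The posterior odds of player $t$ in favor of state $1$ are $r R_{t-1}$ if $X_{t} = 1$ and $R_{t-1}/r$ if $X_{t} = 2$.
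So the MAP estimate is $2$ if $R_{t-1} < 1/r$, it is $X_{t}$ if $1/r \leq R_{t-1} \leq r$, and it is $1$ if $R_{t-1} > r$.
Hence, whenever $R_{t-1} \leq 1$,
\begin{equation}\label{eq:step}
 \begin{aligned}
  \p_{1}(Z_{t} = 1 \mid \cF_{t-1}) &= \alpha q, \\
  \p_{2}(Z_{t} = 1 \mid \cF_{t-1}) &= \beta q,
 \end{aligned}
 \qquad \text{where } q =
 \begin{cases}
  p_{t} & \text{if } R_{t-1} < 1/r, \\
  1 & \text{if } 1/r \leq R_{t-1} \leq 1.
 \end{cases}
\end{equation}
The case $R_{t-1} \geq 1$ is obtained by exchanging the labels $1$ and $2$ of both states and guesses.
In particular, by induction, $L_{1}$ and $L_{2}$ vanish on the same histories, and $0 < R_{t} < \infty$ almost surely.

For $q \in [0,1]$ and $z \in \mathbb{C}$ define
\begin{align*}
 h(q,z) &:= q \, \alpha^{z} \beta^{1-z} + (1 - \alpha q)^{z} (1 - \beta q)^{1-z}, \\
 f(z) &:= z \alpha + (1-z) \beta - \alpha^{z} \beta^{1-z} = \beta \left( 1 + (r-1) z - r^{z} \right).
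\end{align*}
Thus $h(q,z)$ is the Chernoff coefficient of the two distributions in~\eqref{eq:step}, and $-f(z)$ is its derivative in $q$ at $q = 0$.
On $[0,1]$ the function $f$ is strictly concave and vanishes at both ends.
Its maximum is at the point $\lambda \in (0,1)$ with $r^{\lambda} = (r-1)/\log r$, and substituting gives $f(\lambda) = \beta / \kappa_{\star}$.
Also $r^{\lambda} \geq \sqrt{r}$, because $(r-1)/\sqrt{r} = 2 \sinh(\frac{1}{2} \log r) \geq \log r$.
To summarize,
\begin{equation}\label{eq:f}
 \max_{z \in [0,1]} |f(z)| = f(\lambda) = f_{\star} > 0
 \qquad \text{and} \qquad
 \lambda \geq 1/2.
\end{equation}

\subsection{An upper bound} \label{sec:upper}

\begin{proof}[Proof of Lemma~\ref{lem:map}(a)]
For a history $w$, set
\begin{equation}\label{eq:phi}
 \phi(w) := \min \left\{ L_{1}(w)^{\lambda} L_{2}(w)^{1-\lambda}, \ L_{2}(w)^{\lambda} L_{1}(w)^{1-\lambda} \right\}.
\end{equation}
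We claim that if $w$ has length $t-1$, then its two extensions satisfy
\begin{equation}\label{eq:contraction}
 \phi(w1) + \phi(w2) \leq e^{-f_{\star} p_{t}} \phi(w).
\end{equation}
Both sides vanish if $w$ has probability zero, so by symmetry we may assume that $0 < L_{1}(w) \leq L_{2}(w)$.
As $\lambda \geq 1/2$, the minimum in~\eqref{eq:phi} is then attained by the first term.
Bounding $\phi(w1)$ and $\phi(w2)$ by their first terms and using~\eqref{eq:step}, we get $\phi(w1) + \phi(w2) \leq h(q,\lambda) \phi(w)$, where $q \geq p_{t}$.
The weighted inequality of arithmetic and geometric means gives
\[
 h(q,\lambda) \leq q \, \alpha^{\lambda} \beta^{1-\lambda} + \lambda (1 - \alpha q) + (1-\lambda)(1 - \beta q) = 1 - f_{\star} q \leq e^{-f_{\star} p_{t}},
\]
which proves~\eqref{eq:contraction}.

The MAP estimator of player $t+1$ is at least as accurate as the rule that ignores $X_{t+1}$ and picks the state with the larger likelihood $L_{i}$.
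Therefore, iterating~\eqref{eq:contraction} from $\phi(\emptyset) = 1$,
\[
 \delta_{t+1}
 \leq \frac{1}{2} \sum_{w \in \{1,2\}^{t}} \min \{ L_{1}(w), L_{2}(w) \}
 \leq \frac{1}{2} \sum_{w \in \{1,2\}^{t}} \phi(w)
 \leq \frac{1}{2} \exp \Big( - f_{\star} \sum_{i=1}^{t} p_{i} \Big). \qedhere
\]
\end{proof}

\subsection{A lower bound} \label{sec:lower}

\begin{proof}[Proof of Lemma~\ref{lem:map}(b)]
By hypothesis there are $\gamma > f_{\star}$ and $\eta \in (0,1)$ such that $\gamma p_{i} \leq \eta / i$ for all large $i$.
Suppose, for a contradiction, that $\delta_{t} = O(1/t)$.

Let $\hp$ and $\hE$ denote probability and expectation given the event $\{\theta = 1, \ Z_{1} = Z_{2} = 2\}$.
By~\eqref{eq:step} this event has probability $\beta^{2}/2$, and on it $R_{2} = r^{-2}$.
The resulting wrong cascade ends at time
\[
 T := \inf \{ t \geq 3 : R_{t} \geq 1/r \}.
\]
If $T > t \geq 2$, then the MAP estimate of player $t+1$ is wrong.
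So $\hp(T > t) \leq 2 \beta^{-2} \delta_{t+1} = O(1/t)$.
It follows that $\hE[T^{\eta}] < \infty$, and in particular that $T$ is almost surely finite.

\medskip
\noindent\emph{Wald's identity.}
Let $t \geq 3$.
By~\eqref{eq:step}, given $\cF_{t-1}$ and on the event $\{T \geq t\}$, the ratio $R_{t}/R_{t-1}$ equals $r$ with probability $\alpha p_{t}$, and equals $(1 - \alpha p_{t})/(1 - \beta p_{t}) \leq 1$ otherwise.
So on this event $R_{t} \leq r R_{t-1} < 1$, and $(R_{t}/R_{t-1})^{z-1}$ has conditional mean $h(p_{t}, z)$.
Define
\[
 W_{t}(z) := \frac{R_{t}^{z-1}}{\prod_{i=3}^{t} h(p_{i}, z)}, \qquad t \geq 2.
\]
For real $z \geq 1$ we have $h(q,z) \geq 1$, since $h(q, \cdot)$ is convex and $h(q,0) = h(q,1) = 1$.
For such $z$, then, $\{W_{\min(t,T)}(z)\}_{t \geq 2}$ is a $\hp$-martingale with values in $[0,1]$, and bounded convergence gives
\begin{equation}\label{eq:wald}
 \hE \left[ W_{T}(z) \right] = W_{2}(z) = r^{2 - 2z}.
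\end{equation}

\medskip
\noindent\emph{Continuation to $z = 0$.}
Let $K$ be the set of $z \in \mathbb{C}$ at distance at most $\rho$ from the segment $[0,1]$.
The function $h$ is continuous, and it is positive on $[0,1] \times [0,1]$.
By compactness and~\eqref{eq:f}, we can fix $\rho > 0$ so small that $|h|$ is bounded away from zero on $[0,1] \times K$ and $\max_{K} |f| < \gamma$.
By Taylor's theorem, $h(q,z) = 1 - f(z) q + O(q^{2})$ uniformly in $z \in K$.
Since $p_{i} \to 0$, for all large $i$ we have
\[
 \min_{z \in K} |h(p_{i}, z)| \geq e^{- \gamma p_{i}} \geq e^{- \eta / i}.
\]
The finitely many remaining factors are bounded away from zero, and $1/r \leq R_{T} < 1$.
So there is a constant $C$ such that
\[
 \max_{z \in K} |W_{T}(z)| \leq C \, T^{\eta}.
\]
Now $\hE[W_{T}(z)]$ is a countable sum, over the histories up to time $T$, of functions holomorphic in the interior of $K$.
Because $\hE[T^{\eta}] < \infty$, this sum converges uniformly, so it is holomorphic there too.
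The interior of $K$ is connected and contains $[0, 1+\rho)$.
By the identity theorem, \eqref{eq:wald} extends from $[1, 1+\rho)$ to $z = 0$.
But $h(q,0) = 1$, so this says that
\[
 r^{2} = \hE \left[ 1 / R_{T} \right] \leq r,
\]
which is false since $r > 1$.
\end{proof}

\section{Conclusions and future work} \label{sec:future}

Both halves of Theorem~\ref{thm:main} come from the one-step Chernoff coefficient $h$.
The maximum of $f$ on $[0,1]$ is the rate of contraction in the upper bound, and it is the price of crossing that segment in the lower bound.
We close with three questions.

\begin{itemize}
 \item \textbf{Lower bounds at every time.}
 Lemma~\ref{lem:map}(b) concerns a limit superior, which is all that Theorem~\ref{thm:main} requires.
 The corresponding auxiliary lemma in~\cite{PRSS} has the stronger conclusion that $t \delta_{t} \to \infty$.
 Does a quantitative form of analytic continuation give this as well?

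 \item \textbf{The second-order term.}
 The sequence~\eqref{eq:optimal_p} achieves $t \tE_{t} = \kappa_{\star} + O(1/\log t)$.
 What is the best possible correction to $\kappa_{\star}$?

 \item \textbf{More states and signals.}
 The upper bound works because the minimum in~\eqref{eq:phi} picks, in each cascade, the exponent that is best for that cascade.
 For which of the more general models proposed in~\cite{PRSS} does some minimum of weighted geometric means of the likelihoods have this property?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{banerjee}
A.~V. Banerjee.
A simple model of herd behavior.
\emph{Quarterly Journal of Economics}, 107(3):797--817, 1992.

\bibitem{BW}
A.~E. Bernardo and I.~Welch.
On the evolution of overconfidence and entrepreneurs.
\emph{Journal of Economics \& Management Strategy}, 10(3):301--330, 2001.

\bibitem{survey}
S.~Bikhchandani, D.~Hirshleifer, O.~Tamuz, and I.~Welch.
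Information cascades and social learning.
\emph{Journal of Economic Literature}, 62:1040--1093, 2024.

\bibitem{BHW}
S.~Bikhchandani, D.~Hirshleifer, and I.~Welch.
A theory of fads, fashion, custom, and cultural change as informational cascades.
\emph{Journal of Political Economy}, 100(5):992--1026, 1992.

\bibitem{BHJ}
F.~Brandl, W.~Huang, and A.~Jain.
On the inefficiency of social learning.
arXiv:2602.08812, 2026.

\bibitem{chernoff}
H.~Chernoff.
A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations.
\emph{Annals of Mathematical Statistics}, 23(4):493--507, 1952.

\bibitem{hayashi}
M.~Hayashi.
Discrimination of two channels by adaptive methods and its application to quantum system.
\emph{IEEE Transactions on Information Theory}, 55(8):3807--3820, 2009.

\bibitem{heyde}
C.~C. Heyde.
Two probability theorems and their application to some first passage problems.
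\emph{Journal of the Australian Mathematical Society}, 4:214--222, 1964.

\bibitem{HS}
W.~Huleihel and O.~Shayevitz.
Sharp thresholds of the information cascade fragility under a mismatched model.
arXiv:2006.04117, 2020.

\bibitem{IM}
A.~Iksanov and M.~Meiners.
Exponential moments of first passage times and related quantities for random walks.
\emph{Electronic Communications in Probability}, 15:365--375, 2010.

\bibitem{miller}
H.~D. Miller.
A generalization of Wald's identity with applications to random walks.
\emph{Annals of Mathematical Statistics}, 32(2):549--560, 1961.

\bibitem{novikov}
A.~A. Novikov.
On an identity for stochastic integrals.
\emph{Theory of Probability and Its Applications}, 17(4):717--720, 1973.

\bibitem{PRSS}
Y.~Peres, M.~Z. R\'acz, A.~Sly, and I.~Stuhl.
How fragile are information cascades?
\emph{Annals of Applied Probability}, 30(6):2796--2814, 2020. arXiv:1711.04024.

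\bibitem{wald}
A.~Wald.
On cumulative sums of random variables.
\emph{Annals of Mathematical Statistics}, 15(3):283--296, 1944.

\end{thebibliography}

\end{document}
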